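\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Non-branching Curvature-Dimension condition does not imply metric rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth reversible Finsler manifold which satisfies $\CD(0,N)$ and contains a line
need not split isometrically. It need not even be quasi-isometric to a product with $\R$.
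In fact the level sets of the Busemann function can run through any prescribed path of metrics of
positive Ricci curvature. Hence the Berwald assumption cannot be removed from Ohta's isometric
splitting theorem. Allowing the distance to be asymmetric, we also construct a non-branching
$\CD(0,n)$ torus whose small balls have exactly Euclidean volume and whose singular set has
Hausdorff dimension $n$.
\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{St} and Lott--Villani \cite{LV}
uses optimal transport to say that a metric measure space has Ricci curvature at least $K$ and
dimension at most $N$. It holds for Riemannian and Finsler manifolds under the corresponding
bound on the weighted Ricci curvature \cite{O1}.

On non-branching spaces the theory of \emph{inequalities} is by now well understood.
Cavalletti and Sturm \cite{CS} derived the measure-contraction property $\MCP(K,N)$, and with it the
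sharp Bishop--Gromov inequality, from the local condition. Cavalletti and Milman \cite{CM} then
proved the full globalization theorem, which is false for branching spaces \cite{Ra}.

The finer structure of a space is governed by the \emph{equality cases}.
For infinitesimally Hilbertian spaces one knows that:
\begin{itemize}
\item a $\CD(0,N)$ space containing a line splits isometrically \cite{CG,Gi};
\item in a $\CD(0,n)$ space with reference measure $\mathcal H^n$, a ball of Euclidean volume is
flat near its center, and the singular set has dimension at most $n-1$ \cite{CC,DG}.
\end{itemize}
The splitting theorem is the starting point of the proof that these spaces are rectifiable \cite{MN}.
Without the Hilbertian assumption rectifiability is open; see \cite{Li,MR} for recent progress.
It is therefore natural to ask: does the non-branching assumption, which restores the sharp
inequalities, also restore their rigidity?

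The known counterexamples to splitting, by Ketterer and Rajala \cite{KR} for $\MCP(0,N)$ and by
Magnabosco \cite{Ma} for $\CD(0,N)$, rely on branching geodesics.
The closest positive result is due to Ohta \cite{O2}. On a complete Finsler manifold
satisfying $\CD(0,N)$ and containing a line, the gradient flow of the Busemann function gives a
diffeomorphic, measure preserving splitting. If the manifold is of Berwald type, this flow consists of
isometries. This is the appropriate meaning of isometric splitting here, since it holds in every
normed space. The non-Berwald case was left open.

In this paper we show that in general no metric form of the splitting theorem survives,
already for smooth reversible metrics that are as close as we wish to Riemannian ones.

The approach is the following. On a cylinder $\R\times Z$ with $\Ric_Z>0$, the Ricci curvature in a
direction at angle $r$ from the axis is of order $r^2$. A Finsler metric can be modified separately
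in each direction. We show that this amount of curvature allows the metric seen at angle $r$ to change
slowly in the variable $\log r$, and at a rate much smaller than $r$ along the axis.
Thus we can keep the metric unchanged in a thin cone around the axis, where there is no curvature to spare,
and make it arbitrary in the other directions. Moving slowly through a path of metrics
of positive Ricci curvature is a familiar idea from the Riemannian constructions of
Perelman \cite{Pe} and Colding--Naber \cite{CN}. Here the path is traversed in the angle as well,
which removes the need for positive curvature along the axis.

We state the main result.

\begin{theorem}[Theorem \ref{T:main} and Corollary \ref{C:coarse}]
Let $(g_s)_{s\in\R}$ be a smooth path of metrics of positive Ricci curvature on a closed connected
manifold $Z$ of dimension $n-1\ge2$, and let $N>n$. Then $\R\times Z$ carries a complete, smooth,
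reversible Finsler metric and a smooth measure satisfying $\CD(0,N)$, such that every $\R\times\{z\}$ is
a line and the level sets of its Busemann function run through all the manifolds $(Z,g_s)$.

In particular, for all $N>n\ge3$ there is such an $n$-manifold which is not
quasi-isometric to $\R\times Y$ for any metric space $Y$.
\end{theorem}

Our second result concerns the case $N=n$. It is set in the larger class of asymmetric distances,
to which the curvature-dimension theory extends \cite{O1,KZ}. Call a point \emph{singular} if none of its
tangent cones is a Minkowski space, that is, a vector space with a possibly asymmetric norm.

\begin{theorem}[Theorem \ref{T:torus}]
For every $n\ge2$ the torus $\T^n$ carries a non-branching asymmetric distance, arbitrarily close to
the flat one, which satisfies $\CD(0,n)$ with respect to a multiple of the Lebesgue measure.
All its small balls have exactly Euclidean volume, and its singular set has Hausdorff dimension $n$.
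\end{theorem}

These results do not settle the rectifiability problem: all our examples are rectifiable.
We come back to this in the outlook at the end of the paper.

\section{Preliminaries}\label{S:pre}

\subsection{Geometry of metric measure spaces}

Let $(X,d,m)$ be a complete separable metric space with a locally finite Borel measure.
In Section \ref{S:torus}, and only there, we drop the symmetry of $d$ and require instead
$d(x,y)\le\Lambda\, d(y,x)$ for some constant $\Lambda$. Balls are then forward balls
$B_r(x)=\{y: d(x,y)<r\}$.

A \emph{geodesic} is a curve with $d(\gamma_s,\gamma_t)=(t-s)\,d(\gamma_0,\gamma_1)$ for
$0\le s\le t\le1$. A \emph{line} is a curve $\gamma:\R\to X$ with $d(\gamma_s,\gamma_t)=t-s$ for all $s\le t$.
A geodesic space is \emph{non-branching} if two geodesics that agree on an interval of positive
length coincide.

\begin{definition}
The space satisfies $\CD(0,N)$ if any two probability measures $\varrho_0m$, $\varrho_1m$ with finite
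second moments are joined by an $L^2$-Wasserstein geodesic $(\varrho_tm)_{t\in[0,1]}$ such that,
for all $t\in[0,1]$ and $N'\ge N$,
\[
\int\varrho_t^{1-1/N'}dm\ \ge\ (1-t)\int\varrho_0^{1-1/N'}dm+t\int\varrho_1^{1-1/N'}dm .
\]
\end{definition}

We will use the interpolation inequality in flat spaces. It is due to McCann \cite{Mc} for $a=0$,
and is a special case of the Jacobian inequality of \cite{O1} in general.

\begin{lemma}\label{L:flat}
Let $a\in\R^k$ with $|a|<1$. Let $\pi$ be a finite measure on $\R^k\times\R^k$, concentrated on a
bounded set that is cyclically monotone for the cost $(|y-x|+a\cdot(y-x))^2$.
Assume that its marginals have Lebesgue densities $\varrho_0,\varrho_1$.
Then for $t\in(0,1)$ its image under $(x,y)\mapsto(1-t)x+ty$ has a density $\varrho_t$, and $\pi$-a.e.
\[
\varrho_t\big((1-t)x+ty\big)^{-1/k}\ge(1-t)\varrho_0(x)^{-1/k}+t\varrho_1(y)^{-1/k}.
\]
\end{lemma}

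By concavity of $s\mapsto s^{k/N'}$, the same inequality holds with any $N'\ge k$ in place of $k$.

\subsection{Finsler manifolds in Hamiltonian form}

Let $M$ be an $n$-manifold with a smooth positive measure $m$.
A smooth reversible Finsler metric $F$ is determined by its Hamiltonian $H=\frac12(F^*)^2$.
The Hamiltonians that arise are exactly the functions on $T^*M$ that are even and $2$-homogeneous in the fibers
and, off the zero section, are smooth and positive with positive definite fiberwise Hessian.
Such a manifold is non-branching, because its geodesics solve a smooth second order equation.

For $N>n$ the weighted Ricci curvature is
\[
\Ric_N(v)=\Ric_\infty(v)-\frac{\psi(v)^2}{N-n},
\]
where $\psi$ is the $S$-curvature of $m$. A complete Finsler manifold with $\Ric_N\ge0$
satisfies $\CD(0,N)$ \cite{O1}.

For a smooth function $u$ with $du\ne0$, let $\nabla u=H_\xi(du)$ and $\Delta u=\operatorname{div}_m\nabla u$,
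where $\xi$ denotes the fiber variable. The Bochner--Weitzenb\"ock formula of Ohta and Sturm \cite{OS} reads
\begin{equation}\label{E:bochner}
\Gamma_2(u):=\operatorname{div}_m\big(H_{\xi\xi}(du)\,d[H(du)]\big)-d(\Delta u)(\nabla u)
=\Ric_\infty(\nabla u)+\|\nabla^2u\|^2 .
\end{equation}
Moreover $\Delta u=\tr\nabla^2u-\psi(\nabla u)$. Here $\nabla^2u$ is an endomorphism, symmetric for the
fundamental tensor at $\nabla u$, and $\|\cdot\|$ is the corresponding Hilbert--Schmidt norm.

We need the left-hand side of \eqref{E:bochner} in coordinates $(y,\xi)$ in which $m=dy$. Put
\[
A=(H_{\xi_i\xi_j}),\qquad C=(H_{\xi_iy_j}),\qquad D=(H_{y_iy_j}),
\]
and let a dot denote the derivative along the Hamiltonian field $H_\xi\cdot\partial_y-H_y\cdot\partial_\xi$.
For a covector $\alpha\ne0$ and a symmetric matrix $B$, define
\begin{equation}\label{E:Q}
\begin{aligned}
Q_H(\alpha,B):={}&\tr(ABAB)+2\tr(ABC)+\tr(AD)-\tr(\dot AB)-\tr\dot C\\
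&-\frac1N\big(\tr(AB)+\tr C\big)^2,
\end{aligned}
\end{equation}
all the coefficients being evaluated at $\alpha$.

\begin{lemma}\label{L:criterion}
If at some point $du=\alpha$ and the coordinate Hessian of $u$ is $B$, then at that point
\[
Q_H(\alpha,B)=\Gamma_2(u)-\frac1N(\Delta u)^2 .
\]
If $Q_H(\alpha,B)\ge0$ for all $B$, then $\Ric_N(H_\xi(\alpha))\ge0$.
\end{lemma}

\begin{proof}
Solve $\partial_su+H(du)=0$ near the point, for a short time, by characteristics.
Differentiating the equation twice shows that along a characteristic
\[
\frac{dB}{ds}=-(BAB+BC+C^{T}B+D).
\]
Since $\partial_s\Delta u=-\operatorname{div}_m(A\,d[H(du)])$, the derivative of $\Delta u$ along a
characteristic equals $-\Gamma_2(u)$. On the other hand $\Delta u=\tr(AB)+\tr C$, so this derivative is
$\tr(\dot AB)+\tr(A\,dB/ds)+\tr\dot C$. This proves the first claim.

As $B$ varies, $\nabla^2u$ ranges over all symmetric endomorphisms. Choose
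$\nabla^2u=-\frac{\psi}{N-n}\,\mathrm{Id}$. Then $\Delta u=-\frac{N\psi}{N-n}$, and \eqref{E:bochner} gives
$Q_H=\Ric_\infty-\psi^2/(N-n)=\Ric_N$.
\end{proof}

\section{The estimate near the axis}\label{S:axis}

Until Section \ref{S:torus} we fix a closed connected manifold $Z$ of dimension $n-1\ge2$, a number $N>n$, and a
smooth path $(g_s)_{s\in\R}$ of Riemannian metrics on $Z$ with positive Ricci curvature.
By Moser's theorem \cite{Mo}, after pulling back by an isotopy of $Z$, we may and do assume that
\begin{equation}\label{E:moser}
\text{the volume measure of each $g_s$ is a constant multiple of }\mu:=\mathrm{vol}_{g_0}.
\end{equation}
Let $M=\R\times Z$ and $m=dt\otimes\mu$. We write points as $y=(t,z)$ and covectors as $\xi=(\tau,p)$.
The symbol $|\cdot|$ denotes the norm of $g_0$, and
\[
h_s(z,p):=\tfrac12|p|_{g_s}^2,\qquad H_s:=\tfrac12\tau^2+h_s .
\]
Thus $H_s$ is the Hamiltonian of the product metric $dt^2+g_s$.
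We cover $Z$ by finitely many compact sets, each contained in a chart in which $\mu=dz$.
All derivatives are computed in these charts, at points of these compact sets.

\begin{proposition}\label{P:axis}
For every $R>0$ there is $\delta(R)>0$ with the following property. Let $|s|\le R$, and let
$\alpha=(t,z,\tau,p)$ satisfy $\tau^2+|p|^2=1$ and $r:=|p|>0$. Let $H=H_s+E$ be smooth near $\alpha$, and assume
\begin{equation}\label{E:symbol}
\big|\partial_t^a\,\partial_z^\beta\,\partial_\tau^b\,\partial_p^\gamma E(\alpha)\big|
\le\delta(R)\,r^{2+a-|\gamma|}\qquad\text{whenever }a+|\beta|+b+|\gamma|\le3 .
\end{equation}
Then $H_{\xi\xi}(\alpha)$ is positive definite, and $Q_H(\alpha,B)\ge0$ for every symmetric $B$.
\end{proposition}

\begin{proof}
Assume \eqref{E:symbol} with a number $\delta\le1$. All constants below depend only on $R$ and on the fixed data.
In particular they do not depend on $r\in(0,1]$.

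{\it Step 1.} Let $u$ have differential $\alpha$ and coordinate Hessian $B$ at the point.
By \eqref{E:moser}, Lemma \ref{L:criterion} and the Riemannian Bochner formula for $dt^2+g_s$,
\[
Q_{H_s}(\alpha,B)\ge\Ric_{g_s}(p^\sharp,p^\sharp)+\Big(1-\frac nN\Big)\|\operatorname{Hess}u\|^2 .
\]
The Christoffel symbols of the product vanish when one of their indices is $t$. Hence
$\operatorname{Hess}u=B+O(r)$. As $\Ric_{g_s}>0$ and $N>n$, there is $c>0$ such that
\begin{equation}\label{E:coercive}
Q_{H_s}(\alpha,B)\ge c\,(r^2+|B|^2).
\end{equation}

{\it Step 2.} We mark the coefficients belonging to $H_s$ with the index $s$.
Since $h_s$ is quadratic in $p$, we have $A_s=O(1)$, $C_s=O(r)$ and $D_s=O(r^2)$. By \eqref{E:symbol},
\begin{equation}\label{E:second}
A-A_s=O(\delta),\qquad C-C_s=O(\delta r),\qquad D-D_s=O(\delta r^2).
\end{equation}
In particular $A$ is positive definite when $\delta$ is small.

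The Hamiltonian field is $H_\tau\partial_t+H_p\cdot\partial_z-H_y\cdot\partial_\xi$.
Its coefficients $H_\tau$, $H_p$, $H_y$ are $O(1)$, $O(r)$, $O(r^2)$ respectively.
The last two differ from those of $H_s$ by $O(\delta r)$ and $O(\delta r^2)$.
The Hamiltonian $H_s$ does not depend on $t$, and $A_s$ does not depend on $\xi$. Therefore \eqref{E:symbol} gives
\[
\begin{aligned}
\partial_tA&=O(\delta r),&\partial_zA&=\partial_zA_s+O(\delta),&\partial_\xi A&=O(\delta/r),\\
\partial_tC&=O(\delta r^2),&\partial_zC&=\partial_zC_s+O(\delta r),&\partial_\xi C&=\partial_\xi C_s+O(\delta),
\end{aligned}
\]
where $\partial_zA_s=O(1)$, $\partial_zC_s=O(r)$ and $\partial_\xi C_s=O(1)$. It follows that
$\dot A_s=O(r)$, $\dot C_s=O(r^2)$ and
\begin{equation}\label{E:third}
\dot A-\dot A_s=O(\delta r),\qquad\dot C-\dot C_s=O(\delta r^2),
\end{equation}
each dot referring to the respective Hamiltonian field.

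{\it Step 3.} Inserting \eqref{E:second} and \eqref{E:third} into \eqref{E:Q}, we obtain
\[
Q_H(\alpha,B)-Q_{H_s}(\alpha,B)=O\big(\delta\,(r^2+|B|^2)\big).
\]
For small $\delta$ this error is absorbed by \eqref{E:coercive}.
\end{proof}

\section{The global construction}\label{S:global}

Let $\ve:\R\to(0,1]$ be a function with positive infimum on bounded sets. It will be chosen later.
Fix a smooth non-decreasing function $\phi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
For $0=a_0<a_1<\cdots$ with $a_{k+1}-a_k\ge1$, put
\[
T(\ell):=\sum_{k\ge0}\phi\Big(\frac{\ell-a_k}{a_{k+1}-a_k}\Big).
\]
On $[a_k,a_{k+1}]$ the function $T$ takes values in $[k,k+1]$.
Taking the gaps $a_{k+1}-a_k$ large enough, we can therefore arrange that
\begin{equation}\label{E:slow}
|T^{(j)}(\ell)|\le\min\{\ve(T(\ell)),\ve(-T(\ell))\},\qquad j=1,2,3,\quad\ell\in\R .
\end{equation}
Set $S(x):=\operatorname{sign}(x)\,T(\log|x|)$ and $S(0):=0$. Then $S:\R\to\R$ is smooth, non-decreasing
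and onto, and it vanishes on $[-1,1]$.

With $\langle t\rangle:=(1+t^2)^{1/2}$, we define off the zero section of $T^*M$
\begin{equation}\label{E:H}
H:=\tfrac12\tau^2+h_{S(x)}(z,p),\qquad\text{where}\quad
x:=\frac{t\,|p|}{\big(\tau^2+\langle t\rangle|p|^2\big)^{1/2}} .
\end{equation}
The function $x$ is continuous and $0$-homogeneous, and it is smooth where $p\ne0$.
Near $\{p=0\}$ we have $|x|<1$, hence $H=H_0$. So $H$ is smooth, positive and $2$-homogeneous,
and it is even in $\tau$ and in $p$ separately.

\begin{proposition}\label{P:global}
If $\ve$ is small enough, then $H$ is the Hamiltonian of a smooth reversible Finsler metric $F$, and
$(M,F,m)$ has $\Ric_N\ge0$.
\end{proposition}

\begin{proof}
By homogeneity it suffices to consider a covector $\alpha=(t_0,z_0,\tau_0,p_0)$ with $\tau_0^2+|p_0|^2=1$.
If $|x(\alpha)|<1$, then $H=H_0$ near $\alpha$, and there is nothing to prove.
So assume $|x(\alpha)|\ge1$, and put $r:=|p_0|$ and $s_0:=S(x(\alpha))$.
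The denominator in \eqref{E:H} is at least $1$ at $\alpha$, whence
\begin{equation}\label{E:tr}
|t_0|\,r\ge1 .
\end{equation}

{\it Step 1.} Introduce the variables $(t',z,\tau,p')$ by $t=t_0+t'/r$ and $p=rp'$. Then
\[
\log|x|=\log r+\log|t|+\log|p'|-\tfrac12\log W,\qquad W:=\tau^2+\langle t\rangle r^2|p'|^2 .
\]
We claim that, in these variables, the derivatives of $\log|x|$ of orders $1$, $2$ and $3$ at $\alpha$
are bounded by a constant independent of $\alpha$.

For $\log|t|$ this follows from \eqref{E:tr}, and for $\log|p'|$ from $|p'|=1$.
Again by \eqref{E:tr}, at $\alpha$ we have
\[
|\partial_{t'}^j\langle t\rangle|=O\big(\langle t_0\rangle(|t_0|r)^{-j}\big)=O(\langle t_0\rangle).
\]
Since $|\tau_0|\le1\le W$ and $\langle t_0\rangle r^2\le W$, all derivatives of $W$ of order at most $3$ are $O(W)$.
Hence those of $\log W$ are bounded, and the claim follows.

{\it Step 2.} Near $\alpha$ we have $S(x)=\pm T(\log|x|)$. By \eqref{E:slow} and Step 1,
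the derivatives of $S(x)$ of orders $1$, $2$ and $3$ in the new variables are $O(\ve(s_0))$ at $\alpha$. Now
\[
E:=H-H_{s_0}=r^2\big(h_{S(x)}(z,p')-h_{s_0}(z,p')\big).
\]
When we differentiate this expression at $\alpha$, the terms in which no derivative falls on $S(x)$ cancel.
So for $|s_0|\le R$ all derivatives of $E$ of order at most $3$ in the new variables are bounded by
$C_R\,\ve(s_0)\,r^2$, with $C_R$ independent of $\alpha$ and $\ve$. In the original variables this reads
\[
\big|\partial_t^a\,\partial_z^\beta\,\partial_\tau^b\,\partial_p^\gamma E(\alpha)\big|
\le C_R\,\ve(s_0)\,r^{2+a-|\gamma|}.
\]
Choose $\ve(s)\le\delta(R)/C_R$ for $R-1\le|s|<R$ and $R=1,2,\dots$.
Proposition \ref{P:axis} and Lemma \ref{L:criterion} then give the result.
\end{proof}

We next compare $F$ with a Riemannian metric. Let
\[
\bar x(t):=t\,\langle t\rangle^{-1/2},\qquad\sigma(t):=S(\bar x(t)),\qquad\bar g:=dt^2+g_{\sigma(t)} .
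\]
The function $\sigma:\R\to\R$ is smooth, non-decreasing and onto.

\begin{lemma}\label{L:close}
Let $\eta\in(0,1]$. If $\ve$ is small enough, then for all $v\in TM$
\[
(1+\eta)^{-1}|v|_{\bar g}\le F(v)\le(1+\eta)|v|_{\bar g}.
\]
\end{lemma}

\begin{proof}
Require that $\ve(s)\sup_{z,\,p\ne0}|\partial_s\log h_s(z,p)|\le\eta$.
By \eqref{E:slow}, for fixed $(z,p)$ the quantity $\log h_{S(x)}$ is then an $\eta$-Lipschitz function of $\log|x|$
on each half-line $\pm x>0$. In particular
\[
h_{\sigma(t)}\le\max\{1,|\bar x(t)|\}^{\eta}\,h_0\le\tfrac12\langle t\rangle|p|^2 .
\]
Let $t\ne0$ and $p\ne0$, and put $\kappa:=\tau^2/(\langle t\rangle|p|^2)$.
Then $\bar x/x=(1+\kappa)^{1/2}$, so $h_{S(x)}/h_{\sigma(t)}$ lies between $(1+\kappa)^{-\eta/2}$ and
$(1+\kappa)^{\eta/2}$. Therefore
\[
|H-H_{\sigma(t)}|\le\frac\eta2\,\kappa\,h_{\sigma(t)}\le\frac\eta2\cdot\frac{\tau^2}2\le\frac\eta2\,H_{\sigma(t)} .
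\]
If $t=0$ or $p=0$, the two Hamiltonians agree. The claim follows by duality.
\end{proof}

\section{From a path of metrics to a line without splitting}\label{S:main}

We can now prove the main theorem. Recall the normalization \eqref{E:moser}.

\begin{theorem}\label{T:main}
For every $\eta\in(0,1]$ there are a smooth reversible Finsler metric $F$ on $M=\R\times Z$ and a smooth
non-decreasing surjection $\sigma:\R\to\R$ such that:
\begin{itemize}
\item[(i)] $F$ is within a factor $1+\eta$ of the Riemannian metric $dt^2+g_{\sigma(t)}$;
\item[(ii)] $(M,F,dt\otimes\mu)$ is complete, non-branching and satisfies $\CD(0,N)$;
\item[(iii)] every curve $t\mapsto(t,z_0)$ is a line, its Busemann function is $t$, and $\nabla t=\partial_t$;
\item[(iv)] the metric induced by $F$ on $\{t\}\times Z$ is $g_{\sigma(t)}$.
\end{itemize}
In particular the gradient flow of the Busemann function does not consist of isometries,
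unless the path $(g_s)$ is constant.
\end{theorem}

\begin{proof}
Let $F$ and $\sigma$ be as in Section \ref{S:global}.

{\it Step 1.} Statement (i) is Lemma \ref{L:close}. It implies completeness, because $Z$ is compact.
Statement (ii) now follows from Proposition \ref{P:global} and \cite{O1}.

{\it Step 2.} On the open cone $\{|t||p|<|\tau|\}$ we have $|x|<1$, so $H=H_0$ there.
Hence $F^*(dt)=1$ and $\nabla t=\partial_t$, and by the Legendre transform
\begin{equation}\label{E:cone}
F(\partial_t+w)=(1+|w|^2)^{1/2}\qquad\text{for }w\in TZ\text{ with }|t||w|<1 .
\end{equation}
So the function $t$ is $1$-Lipschitz, and the curves $t\mapsto(t,z_0)$ have unit speed. They are therefore lines.

The Busemann function of such a line is $b(y)=\lim_{L\to\infty}\big(L-d(y,(L,z_0))\big)$, and $b\le t$
since $t$ is $1$-Lipschitz. For the converse, start at $(t,z)$ and follow the axis direction up to a large level $t_1$.
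From there let the first coordinate $t'$ increase at unit rate, while the second moves towards $z_0$ with
$g_0$-speed $1/(2t')$. It reaches $z_0$ at a finite level, because $\int^\infty dt'/t'=\infty$.
By \eqref{E:cone} the length of this curve exceeds its gain in height by at most
\[
\int_{t_1}^\infty\frac{dt'}{8t'^2}=\frac1{8t_1}.
\]
Letting $t_1\to\infty$ gives $b=t$, and (iii) is proved.

{\it Step 3.} The Hamiltonian of the metric induced on $\{t\}\times Z$ is $\min_\tau H(t,z,\tau,p)$.
As $H$ is convex and even in $\tau$, the minimum is attained at $\tau=0$.
There $x=\bar x(t)$, so the minimum equals $h_{\sigma(t)}$. This is (iv).
\end{proof}

\begin{corollary}\label{C:coarse}
Let $N>n\ge3$. There is a complete, smooth, reversible Finsler $n$-manifold which satisfies $\CD(0,N)$
and contains a line, but is not quasi-isometric to $\R\times Y$ for any metric space $Y$.
\end{corollary}

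\begin{proof}
Apply Theorem \ref{T:main} to $Z=S^{n-1}$ and $g_s=e^{2s}g_0$, with $g_0$ the round metric.
Suppose that $M$ is quasi-isometric to $\R\times Y$. Since $M$ is geodesic, any two points of $Y$ are joined
by a chain with steps of uniformly bounded size.

Assume first that $Y$ is unbounded. Then any two points outside a box $[-R,R]\times B_R(y_0)$ are joined by
such a chain outside the box: one moves in the $Y$ direction at levels $|t|>R$, and in the $\R$ direction over points
outside $B_R(y_0)$. This is impossible, because the bounded set $\{|t|\le R'\}$ separates the two ends of $M$
for chains with steps smaller than $R'$.

Hence $Y$ is bounded, and $M$ is quasi-isometric to $\R$. A quasi-isometric embedding of $\R$ into $\R$ is
coarsely onto, so $M$ lies within a bounded distance $R$ of the line $\R\times\{z_0\}$.
Now fix $z\ne z_0$. A curve of length at most $R$ issuing from $(t,z)$ stays above the level $t-R$.
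If it reaches the line, (i) gives
\[
R\ge(1+\eta)^{-1}e^{\sigma(t-R)}d_{g_0}(z,z_0).
\]
This is false for large $t$.
\end{proof}

\section{The non-collapsed torus}\label{S:torus}

In this section distances may be asymmetric. The idea is to let upward and downward geodesics be straight
in two different affine structures with the same volume form.

Write $x=(x_1,x')\in\R\times\R^{n-1}$ with $n\ge2$, and let $|\cdot|$ now be the Euclidean norm.
Fix $c\in(0,1)$ and a $c$-Lipschitz map $f:\R\to\R^{n-1}$. The homeomorphism
$\Psi(x):=(x_1,x'-f(x_1))$ preserves the Lebesgue measure. Define
\[
d^+(x,y):=|\Psi(y)-\Psi(x)|+c(y_1-x_1),\qquad d^-(x,y):=|y-x|-c(y_1-x_1),
\]
and $d_f:=\max\{d^+,d^-\}$. Both $d^\pm$ satisfy the triangle inequality, hence so does $d_f$.
The numbers $|\Psi(y)-\Psi(x)|$ and $|y-x|$ differ by at most $c|y_1-x_1|$. Therefore
\begin{equation}\label{E:cases}
d_f(x,y)=d^+(x,y)\ \text{ if }y_1\ge x_1,\qquad d_f(x,y)=d^-(x,y)\ \text{ if }y_1\le x_1,
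\end{equation}
and
\begin{equation}\label{E:bilip}
|y-x|\le d_f(x,y)\le(1+2c)|y-x| .
\end{equation}

\begin{lemma}\label{L:geod}
The unique $d_f$-geodesic from $x$ to $y$ is
\[
G_t(x,y):=\begin{cases}\Psi^{-1}\big((1-t)\Psi(x)+t\Psi(y)\big)&\text{if }y_1\ge x_1,\\
(1-t)x+ty&\text{if }y_1\le x_1.\end{cases}
\]
The space $(\R^n,d_f)$ is non-branching. If it is isometric to a Minkowski space, then $f$ is affine.
\end{lemma}

\begin{proof}
The two formulas agree when $y_1=x_1$. The first coordinate is monotone along the curve, so by \eqref{E:cases}
the curve is a geodesic. Let $y_1\ge x_1$, and suppose that $d_f(x,z)+d_f(z,y)=d_f(x,y)$. Then
\[
d^+(x,y)\le d^+(x,z)+d^+(z,y)\le d_f(x,y)=d^+(x,y),
\]
so $\Psi(z)$ lies on the Euclidean segment from $\Psi(x)$ to $\Psi(y)$. The case $y_1\le x_1$ is the same with $d^-$.
This proves uniqueness. Any subarc of a geodesic determines the sign of $y_1-x_1$, and hence the whole geodesic.
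So the space is non-branching.

In a Minkowski space, the point $(x+y)/2$ is a midpoint both from $x$ to $y$ and from $y$ to $x$.
If $d_f$ is isometric to such a space, uniqueness gives $G_{1/2}(x,y)=G_{1/2}(y,x)$ for all $x,y$. This says that
\[
f\Big(\frac{x_1+y_1}2\Big)=\frac{f(x_1)+f(y_1)}2,
\]
so $f$ is affine.
\end{proof}

Assume now that $f$ is $1$-periodic. Then $\Z^n$ acts by isometries.
Let $P:\R^n\to\T^n=\R^n/\Z^n$ be the projection, and let $d$ be the quotient distance.
Geodesics of $d$ lift to geodesics of $d_f$, so $(\T^n,d)$ is non-branching.

\begin{proposition}\label{P:torus}
With the Lebesgue measure, $(\T^n,d)$ satisfies $\CD(0,n)$.
\end{proposition}

\begin{proof}
Let $\pi$ be an optimal coupling, for the cost $d^2$, of two probability densities $\varrho_0,\varrho_1$.
Its support is cyclically monotone. Since $d_f(x,y)\ge d(Px,Py)$, the closed set
\[
\Gamma:=\{(x,y):(Px,Py)\in\operatorname{supp}\pi,\ d_f(x,y)=d(Px,Py)\}
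\]
is cyclically monotone for $d_f^2$. It is invariant under the diagonal action of $\Z^n$.
Lift $\pi$ to a measure $\tilde\pi$ on the bounded set $\Gamma':=\Gamma\cap\{x\in[0,1)^n\}$.
Then $\mu_t:=(P\circ G_t)_\sharp\tilde\pi$ is a Wasserstein geodesic between the given measures.
Fix $t\in(0,1)$.

{\it Step 1.} We show that $P\circ G_t$ is injective on $\Gamma'$.
By the $\Z^n$-invariance it suffices to show that $G_t$ is injective on $\Gamma$.
Suppose that $G_t(x,y)=G_t(\bar x,\bar y)$ for two pairs in $\Gamma$, of lengths $\ell$ and $\bar\ell$. Then
\[
\begin{aligned}
\ell^2+\bar\ell^2&\le d_f(x,\bar y)^2+d_f(\bar x,y)^2\\
&\le\big(t\ell+(1-t)\bar\ell\big)^2+\big(t\bar\ell+(1-t)\ell\big)^2
=\ell^2+\bar\ell^2-2t(1-t)(\ell-\bar\ell)^2 .
\end{aligned}
\]
So $\ell=\bar\ell$, and the curve that switches from the first geodesic to the second at time $t$ is a geodesic.
By non-branching the two pairs coincide.

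{\it Step 2.} Let $\Gamma_0:=\Gamma'\cap\{x_1=y_1\}$. Partition $\Gamma'\setminus\Gamma_0$ into countably many
Borel sets $\Gamma_i$, $i\ge1$, each contained in $\{x_1<q<y_1\}$ or in $\{y_1<q<x_1\}$ for some rational $q$.
Let $\pi_i$ be the restriction of $\tilde\pi$ to $\Gamma_i$.
Its marginals have densities $\varrho^i_0\le\varrho_0\circ P$ and $\varrho^i_1\le\varrho_1\circ P$.
We claim that $(G_t)_\sharp\pi_i$ has a density $\varrho^i_t$, and that $\pi_i$-a.e.
\begin{equation}\label{E:piece}
\varrho^i_t(G_t(x,y))^{-1/n}\ge(1-t)\varrho^i_0(x)^{-1/n}+t\varrho^i_1(y)^{-1/n}.
\end{equation}

On the product set $\{x_1<q\}\times\{y_1>q\}$ we have $d_f=d^+$. So if $\Gamma_i$ is contained in it,
then $\Gamma_i$ is cyclically monotone for $(d^+)^2$, and \eqref{E:piece} is Lemma \ref{L:flat} applied to
$(\Psi\times\Psi)_\sharp\pi_i$. If $\Gamma_i\subset\{y_1<q<x_1\}$, we apply the lemma directly to $\pi_i$ and $d^-$.

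For $i=0$, disintegrate $\pi_0=\int\pi^s\,ds$ with respect to $s=x_1=y_1$.
For a.e.\ $s$ the marginals of $\pi^s$ have densities $\varrho_0^0(s,\cdot)$ and $\varrho^0_1(s,\cdot)$.
On the hyperplane $\{x_1=s\}$ the distance $d_f$ is Euclidean. Lemma \ref{L:flat} with $k=n-1$ and $a=0$,
the remark after it, and Fubini's theorem give \eqref{E:piece}.

{\it Step 3.} By Step 1 the sets $G_t(\Gamma_i)$ project injectively onto disjoint subsets of $\T^n$.
Hence $\mu_t$ has a density $\varrho_t$, and $\varrho_t\circ P\circ G_t=\varrho^i_t\circ G_t$ holds $\pi_i$-a.e.
From \eqref{E:piece} we obtain, for $N'\ge n$ and $\tilde\pi$-a.e.\ $(x,y)$,
\[
\varrho_t(PG_t(x,y))^{-1/N'}\ge(1-t)\varrho_0(Px)^{-1/N'}+t\varrho_1(Py)^{-1/N'}.
\]
Integrating with respect to $\tilde\pi$ concludes the proof.
\end{proof}

Let $\omega_n$ be the volume of the Euclidean unit ball.

\begin{theorem}\label{T:torus}
For every $n\ge2$ and $c\in(0,1)$ there are an asymmetric distance $d$ on $\T^n$, within a factor $1+2c$
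of the flat one, and a multiple $m$ of the Lebesgue measure such that:
\begin{itemize}
\item[(i)] $(\T^n,d,m)$ is non-branching and satisfies $\CD(0,n)$;
\item[(ii)] $m(B_r(x))=\omega_nr^n$ for every $x$ and every $r\le1/2$;
\item[(iii)] the singular set has Hausdorff dimension $n$.
\end{itemize}
\end{theorem}

\begin{proof}
For $j\ge1$ let $E_j\subset[4^{-j},2\cdot4^{-j}]$ be a middle-interval Cantor set of dimension $j/(j+1)$.
Put
\[
E:=\Z+\Big(\{0\}\cup\bigcup_jE_j\Big),\qquad f(s):=c\operatorname{dist}(s,E)\,e,
\]
where $e\in\R^{n-1}$ is a unit vector. Statement (i) is Proposition \ref{P:torus}.

By \eqref{E:bilip}, balls of radius $r\le1/2$ lift injectively to $\R^n$.
Let $L:=\{v:|v|+c|v_1|<1\}$. By \eqref{E:cases}, the part of the lifted ball below the level $x_1$ is the lower half
of $x+rL$. The part above is mapped by $\Psi$ onto the upper half of $\Psi(x)+rL$.
So the ball has Lebesgue measure $r^n\mathcal L^n(L)$, and (ii) holds for
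$m=\omega_n\mathcal L^n/\mathcal L^n(L)$.

The rescaled space $(\R^n,d_f/r,x)$ is isometric to $(\R^n,d_{f_r},0)$, where
\[
f_r(s):=\frac{f(x_1+rs)-f(x_1)}r .
\]
By the Arzel\`a--Ascoli theorem, every tangent cone at $x$ is therefore isometric to $(\R^n,d_{\bar f})$ for a
locally uniform limit $\bar f$ of such maps.

Let $x_1\in E_j$. There is $\kappa_j>0$ such that, for all small $r$, the interval $[x_1-r,x_1+r]$ contains a point
at distance at least $\kappa_jr$ from $E$. So $\bar f\cdot e$ is non-negative, vanishes at $0$, and is at least
$c\kappa_j$ somewhere in $[-1,1]$. Hence $\bar f$ is not affine, and $Px$ is singular by Lemma \ref{L:geod}.
The singular set thus contains $E_j\times\T^{n-1}$ for every $j$. By \eqref{E:bilip} this set has dimension
$n-1+j/(j+1)$, and (iii) follows.
\end{proof}

\section*{Outlook}

We list what these constructions leave open.

\subsection*{The case $N=n$}
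The estimate \eqref{E:coercive} uses $N>n$. We do not know whether the Busemann flow on a smooth
$n$-dimensional Finsler manifold satisfying $\CD(0,n)$ must consist of isometries.

\subsection*{Symmetric distances}
In Theorem \ref{T:torus} the geodesic from $x$ to $y$ differs from the one from $y$ to $x$.
So the construction says nothing about volume rigidity or the size of the singular set
for symmetric non-collapsed $\CD(0,n)$ spaces, except that a proof of either must use the symmetry of the distance.

\subsection*{Rectifiability}
By Theorem \ref{T:main}, a line in a smooth non-branching $\CD(0,N)$ space need not come with any translational
symmetry of the distance. An extension of the argument of \cite{MN} to general $\CD(K,N)$ spaces
must therefore use more about tangent cones than the condition $\CD(0,N)$ and the presence of a line.

\end{document}
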